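\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{remark}[theorem]{\bf Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fs}{{\mathfrak s}}

\begin{document}

\title[One-relator skein theory]{One-relator skein theory for finite depth subfactor planar algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a subfactor planar algebra of depth $k\geq 2$ is generated by a single self-adjoint $k$-box subject, apart from the modulus relations, to a single relation. The relation is a $(k+1)$-box for even $k$, which is optimal, and a $(k+2)$-box for odd $k$.
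\end{abstract}

\maketitle

\section{Introduction}

We prove that a finite depth subfactor planar algebra has a skein theory with one generator and, besides the evaluation of closed loops, one relation. Let $P$ be such a planar algebra, of modulus $\delta>1$, and let $k$ be the larger of $2$ and its depth. Theorem \ref{main} presents $P$ by a self-adjoint generator of colour $k$, the two modulus relations, and one further relation. This relation has colour $k+1$ if $k$ is even and $k+2$ if $k$ is odd. For odd $k$ it may be replaced by two relations of colour $k+1$.

No finite depth subfactor planar algebra can be presented with fewer relations. As bounds in terms of the depth, the colours $k$ for generators and $k+1$ for relations cannot be lowered for any $k\geq2$. So for even $k$ the numbers and the colours of the generators and relations are all optimal at once. For odd $k$ we do not know whether a single relation of colour $k+1$ always suffices.

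Kodiyalam and Tupurani \cite{KT1} proved that $P$ is presented by a basis of $P_k$ and finitely many relations of colour at most $k+2$, whose number grows with $\dim P_k$. They also showed that one $2k$-box generates $P$, subject to finitely many relations. In \cite{KT2} they asked for the least colour of a single generator. Using rotation through a half turn, they bounded it by $\min\{d+4,2d\}$ in depth $d$, and they observed that a $1$-box need not suffice in depth $1$. Our theorem shows that depth $1$ is the only such exception. In depth two there are explicit presentations with many generators and relations, see \cite{L,KLS,G}, and the main relation that we use in that case is a symmetric form of the exchange relation found there.

We use the theorem of \cite{KT1} to recognise when enough relations have been imposed. The relations are combined by the familiar device of placing them in different entries of a matrix. The difficulty is that most of the required matrix units exist only as consequences of the relations themselves, and that a $(k+1)$-box has few entries to spare.

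Section 2 fixes notation and gives a criterion for a set of relations to be complete. Section 3 sets up the rules for combining relations, and Section 4 proves the main theorem. Section 5, which does not depend on Sections 3 and 4, shows that a generic $k$-box generates $P$. Section 6 contains the lower bounds.

\section{Subfactor planar algebras and lifts}

Our planar algebras are those of \cite{J,KT1}. Until Section 6 they all have a fixed modulus $\delta>1$. For a planar algebra $G$ we write $G_{n,+}=G_n$, and $G_{n,-}$ for the same boxes read from a shaded region; the latter make up the dual planar algebra. An $n$-box is drawn with $n$ legs on top and $n$ below. In the product $ab$ the box $a$ is above $b$, and $a\otimes b$ denotes juxtaposition. We regard $G_n$ as a subalgebra of $G_{n+1}$ by $a\mapsto a\otimes 1$. A product of subspaces means the span of the products.

Let $F:G_{n,\pm}\to G_{n,\mp}$ be clockwise rotation by one click, let $\rho=F^2$, and let $a^\vee=F^na$ be the half turn. Closing up the rightmost strand of $a$ gives $ER(a)$, and closing up all strands gives $\Tr(a)$. The Temperley--Lieb algebra $TL_n$ is generated by the cup-caps $E_i$ on strands $i,i+1$ (this is $E_{i+1}$ in \cite{KT1}), and $e_i=\delta^{-1}E_i$.

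We use the usual categorical language. The object $X^n_\pm$ consists of $n$ points, and $\Hom(X^m,X^n)$ is the space of boxes with $m$ legs below and $n$ on top. The sign, which gives the shading on the left, is mostly omitted. General objects are finite direct sums of idempotents, an idempotent being identified with its image. We write $YY'$ for the juxtaposition of objects. Bending a string gives $\Hom(YX,Y')\cong\Hom(Y,Y'X)$, and similarly on the left. With $f_j$ denoting the Jones--Wenzl idempotents, we have
\[
X^2\cong X^0\oplus f_2,\qquad X^3\cong X\oplus X\oplus f_3 .
\]

From here to the end of Section 4, $P$ is a subfactor planar algebra of finite depth and $k=\max\{2,\operatorname{depth}(P)\}$. Thus $P_{k+1}=P_kE_kP_k$. If $\delta<2$, then $\delta=2\cos(\pi/h)$ with $k\leq h-2$. So in all cases $TL_k$ is semisimple and embeds in $P_k$, and $f_jX\cong f_{j-1}\oplus f_{j+1}$ for $0<j<k$. The main theorem of \cite{KT1} reads as follows.

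\begin{theorem}[\cite{KT1}]\label{KT}
Let $a,b,c,c',c''$ range over a basis of $P_k$. Choose any expressions, valid in $P$,
\begin{enumerate}
\item of $1_k$, $E_i$ $(i<k)$, $ab$ and $ER(a)\otimes1$ as linear combinations of the $c$,
\item of $1_{k+1}$ as a linear combination of the $cE_kc'$, and
\item of $1_2\otimes a$ as a linear combination of the $cE_kE_{k+1}c'E_kc''$.
\end{enumerate}
Then $P$ is presented by the basis, subject to these relations and the modulus relations.
\end{theorem}

Let $\pi:G\to P$ be a surjective planar algebra morphism. A \emph{lift} of $P_{n,\pm}$ is a subalgebra of $G_{n,\pm}$ that contains the Temperley--Lieb elements and is mapped isomorphically onto $P_{n,\pm}$ by $\pi$. A lift $K$ of $P_k$ is \emph{complete} if
\[
\rho K=K,\qquad ER(K)\otimes1\subseteq K,\qquad 1_{k+1}\in KE_kK,\qquad \rho(KE_kK)=KE_kK .
\]

\begin{proposition}\label{complete}
If $G$ is generated by a complete lift $K$, then $\pi$ is an isomorphism.
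\end{proposition}

\begin{proof}
Put $S=KE_kK$. For $a,b\in K$ we have
\[
(1_2\otimes a)(b\otimes 1_2)E_k=(s\otimes1)E_{k+1}E_k ,
\]
where the $(k+1)$-box $s$ consists of $a$ and $b$ joined by a cable of $k-1$ strands. Of these, $k-2$ are vertical and one passes through the cup of $E_k$. The unshaded region between the second and third top legs borders this cable. Hence $s$ is an even rotation of $a'E_kb'$, where $a'$ and $b'$ are even rotations of $a$ and $b$, and so $s\in S$. Multiplying $1_2\otimes a$ on the right by $1\in KE_kK$ now gives
\[
1_2\otimes a\in SE_{k+1}E_kK=KE_kE_{k+1}KE_kK .
\]
So expressions of the three kinds in Theorem \ref{KT} hold in $G$ for a basis of $K$. Their images hold in $P$ and present it. This gives a morphism $P\to G$ that is a right inverse of $\pi$, and it is onto because its image contains $K$.
\end{proof}

Call an object $Z$ of $G$ \emph{basic} if $\pi(Z)$ is simple. A \emph{model} of an object $Y$ is a sum $\cX=Z_1\oplus\cdots\oplus Z_N$ of basic objects, any two of which are equal or have non-isomorphic images, together with an isomorphism $\theta:\pi(\cX)\to\pi(Y)$. By Schur's lemma, $\theta$ identifies $\End(\pi(Y))$ with an algebra of scalar matrices. This algebra therefore acts on $\cX$, and through $\pi$ so does $\End(Y)$. Given a finite-dimensional semisimple unital subalgebra of $\End(Y)$, averaging with its separability idempotent yields preimages of $\theta$ and $\theta^{-1}$ that are linear over it.

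\begin{proposition}\label{glue}
Let $K_\pm$ be lifts of $P_{k,\pm}$, and put $A=1\otimes K_+$ and $B=K_-\otimes1$. Let $(\cX,\theta)$ be a model of $X^{k+1}_-$. Let $\phi$ be a $B$-linear preimage of $\theta$ and $\psi$ an $A$-linear preimage of $\theta^{-1}$. If $\phi$ and $\psi$ are mutually inverse, then $K_+$ is complete.
\end{proposition}

\begin{proof}
The algebra $D=\phi P_{k+1,-}\psi$ contains $A$ and $B$, and so is a lift of $P_{k+1,-}$. Given $a\in K_+$, choose $b\in K_-$ with $\pi(b)=\pi(Fa)$. The identity
\[
(1\otimes a)E_1E_2\cdots E_k=(Fa\otimes1)E_k
\]
shows that $((Fa-b)\otimes1)E_k\in D\cap\ker\pi=0$, whence $Fa=b$. Thus $FK_+=K_-$, and the reflected identity gives $F^{-1}K_+=K_-$. In particular $\rho K_+=K_+$. Both $K_+$ and $K_-$ are closed under multiplication by $E_1$, so $K_+$ is closed under attaching a cup-cap to any two adjacent legs. This gives $ER(K_+)\otimes1\subseteq K_+$.

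A product of an element of $A$ and one of $B$, in either order, consists of two boxes joined by $k-1$ strands. With $S=K_+E_kK_+$ we therefore have $AB=FS$ and $BA=F^{-1}S$. These subspaces of $D$ map onto $P_{k+1,-}$, since $\pi(S)=P_{k+1}$. So both equal $D$. Hence $\rho S=S$, and $S$ contains all Temperley--Lieb elements.
\end{proof}

\section{Slots and costs}

We keep the surjection $\pi:G\to P$. A \emph{slot} is a finite direct sum of $\Hom$ spaces between objects of $G$. Isomorphisms and direct summands of slots always refer to maps built from bending strings and composing with morphisms of $G$. An isomorphism of slots does not change the planar ideal generated by the components of an element. A slot makes sense in every quotient of $G$, and its elements there come from elements over $G$.

A slot \emph{suffices} for $G$ if the components of one of its elements generate $\ker\pi$. If a direct summand suffices, so does the slot. To say that $G_n$ suffices is to say that $\ker\pi$ is generated by one $n$-box.

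\begin{lemma}\label{rules}
Let $M,M'$ be slots and $Y$ an object.
\begin{enumerate}
\item If $a\in M'$, $\pi(a)=0$ and $M$ suffices for $G/(a)$, then $M'\oplus M$ suffices for $G$.
\item If $\epsilon\in\End(Y)$ is an idempotent, $\pi(\epsilon)=0$ and $\End(Y)\oplus M$ suffices for $G/(\epsilon)$, then $\End(Y)\oplus M$ suffices for $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. For (2), let $(r,m)$ generate $\ker\pi$ modulo $\epsilon$. The ideal generated by $(\epsilon+(1-\epsilon)r(1-\epsilon),\,m)$ contains $\epsilon$, and hence $r$ and $m$.
\end{proof}

We apply this lemma repeatedly, in the following language. We begin by \emph{holding} a slot, which we may at any time replace by an isomorphic one or by a summand. We may \emph{impose} a relation $a=0$ that is true in $P$ by \emph{spending} a summand containing $a$. We may \emph{kill} an idempotent of $\End(Y)\cap\ker\pi$ at no cost, provided that we hold $\End(Y)$ as a summand. After each move, $G$ denotes the new quotient. If we arrive at $G=P$, then by Lemma \ref{rules} and backward induction the original slot suffices for the original $G$. Note that lifts remain lifts, and complete lifts remain complete, after each move.

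An element of a finite-dimensional semisimple algebra is \emph{regular} if it is a linear combination, with distinct coefficients, of orthogonal minimal idempotents with sum $1$. This is a non-empty Zariski open condition. Two procedures will recur.

\smallskip\noindent
\emph{Splitting $Y$.} Choose $y\in\End(Y)$ with $\pi(y)$ regular, and impose on $y$ the minimal polynomial of $\pi(y)$. This costs $\End(Y)$. Then $Y$ is an orthogonal sum of basic idempotents, called its \emph{pieces}, and $y$ lies in their span.

\smallskip\noindent
\emph{Identifying $q$ with $V$.} Suppose that $\pi(q)\cong\pi(V)$ and that we hold $\End(q)\oplus\End(V)$. Choose $s:V\to q$ and $t:q\to V$ with mutually inverse images. Impose $st=1$, and then kill the idempotent $1-ts$. This costs only $\End(q)$ and makes $q\cong V$.

\smallskip
The next lemma does the same for a direct sum, each step providing the slot needed for the next.

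\begin{lemma}\label{pivot}
Let $(\cX,\theta)$ be a model of $Y$, and let $\phi,\psi$ be preimages of $\theta,\theta^{-1}$. Let $Z$ range over the distinct objects among the summands $Z_i$ of $\cX$. Suppose that, besides the slot to be spent, we hold $\bigoplus_Z\End(Z)$. Then, keeping the latter, we can
\begin{enumerate}
\item make $\psi\phi$ invertible by spending $\bigoplus_Z\Hom(Z,Y)$, or
\item make $\phi$ and $\psi$ mutually inverse by spending $\End(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number $N$ of summands. If $N=0$, there is nothing to do in (1), and in (2) we impose $1_Y=0$.

Otherwise let $\phi_i,\psi_i$ be the components, and spend $\End(Z_1)$ to impose $\psi_1\phi_1=1$. Then $Y\cong Z_1\oplus Y'$, where $Y'=1_Y-\phi_1\psi_1$. The maps $\phi'=(Y'\phi_j)_{j\geq2}$ and $\psi'=(\psi_jY')_{j\geq2}$ satisfy the hypotheses for $Y'$.

In (1), the slot $\bigoplus_Z\Hom(Z,Y)$ now has the summand $\End(Z_1)\oplus\bigoplus_Z\Hom(Z,Y')$. The first term replaces the one just spent. With the second we make $\psi'\phi'$ invertible, by induction. This matrix is the Schur complement of the entry $\psi_1\phi_1=1$ in $\psi\phi$, so $\psi\phi$ is invertible.

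In (2), we have
\[
\End(Y)\cong\End(Z_1)\oplus\End(Y')\oplus\Hom(Z_1,Y')\oplus\Hom(Y',Z_1).
\]
Again the first term replaces the one spent. With the second we make $\phi'$ and $\psi'$ mutually inverse. Then $Y'\cong\bigoplus_{j\geq2}Z_j$, so the last two terms allow us to impose $\psi_j\phi_1=0$ and $\psi_1\phi_j=0$ for all $j\geq2$. Now $\phi'_j=\phi_j$ and $\psi'_j=\psi_j$, and the result follows.
\end{proof}

We can now construct lifts of $P_{k,\pm}$. Let $J=\{j: 0<j\leq k,\ j\equiv k \bmod 2\}$ and
\[
\Delta_\pm=\bigoplus_{j\in J}\End(f_{j,\pm}).
\]
The object $f_2X^{k-2}$ has $\bigoplus_{j\in J}f_j$ as a summand, and so does $f_3X^{k-3}$ when $k\geq4$. Hence, in either shading,
\begin{equation}\label{delta}
\Delta \text{ is a summand of } \Hom(X^k,f_2X^{k-2}), \text{ and of } \Hom(X^k,f_3X^{k-3}) \text{ if } k\geq4 .
\end{equation}
Fix orthogonal idempotents $p_j\cong f_j$, $j\in J$, in $TL_k$ that lie under $1-e_1$. The projection $y\mapsto\sum_jp_jyp_j$ gives a decomposition of slots
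\[
G_k\cong\Delta_+\oplus\Omega .
\]
The slot $\Omega$ has the summand $e_1G_k\cong G_{k-1}$, and hence also has each of $\End(X^0_\pm)$ as a summand.

\begin{lemma}\label{lift}
While holding $\Omega$, we can obtain a lift $K_\pm$ of $P_{k,\pm}$ by spending two copies of $\Delta_\pm$. If $x\in G_k$ and each $\pi(p_jxp_j)$ is regular in $p_jP_kp_j$, we can arrange that $x-x'\in\Omega$, where $x'\in K_+$ is the element with $\pi(x')=\pi(x)$.
\end{lemma}

\begin{proof}
Spend the first copy to split each $p_j$, using $p_jxp_j$ for the second assertion. Consider all the pieces, together with a minimal idempotent $p_0\cong X^0$ of $TL_k$ if $k$ is even. Among them choose one \emph{representative} for each isomorphism class of images, taking $p_0$ to be a representative when it is present. The second copy of $\Delta_\pm$ has the summand $\bigoplus_q\End(q)$, where $q$ runs over the pieces. Identify each piece $q$ that is not a representative with its representative. This spends only the slots $\End(q)$ of those pieces. The slot $\End(p_0)$ that we may need to hold is supplied by $\Omega$.

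These isomorphisms and the matrix units of $TL_k$ express $X^k$ as a direct sum of copies of the representatives. The scalar matrices for this decomposition form a lift containing $TL_k$ and all the pieces. In particular $p_jxp_j\in K_+$, so that $p_jxp_j=p_jx'p_j$.
\end{proof}

\section{The main theorem}

A statement holds for \emph{generic} elements of a complex vector space if it holds on a non-empty Zariski open set. In $P_k$ such a set contains self-adjoint elements, since these form a real form of $P_k$.

\begin{theorem}\label{main}
Let $P$ be a subfactor planar algebra of finite depth and modulus $\delta>1$, and let $k=\max\{2,\operatorname{depth}(P)\}$. A generic $k$-box, which may be taken to be self-adjoint, generates $P$ subject to the two modulus relations and
\begin{enumerate}
\item one relation of colour $k+1$, if $k$ is even;
\item one relation of colour $k+2$, or alternatively two relations of colour $k+1$, if $k$ is odd.
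\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{generic} below, a generic $\bar x\in P_k$ generates $P$. We may also assume that each $p_j\bar xp_j$ is regular. Let $G$ be the universal planar algebra on one $k$-box $x$ modulo the modulus relations, and let $\pi(x)=\bar x$. We show that $G_{k+1}$ suffices when $k$ is even, and that $G_{k+1}\oplus G_{k+1}$ suffices when $k$ is odd. The latter is a summand of $G_{k+2}$, because $X\oplus X$ is a summand of $X^3$.

In each of three cases we construct a lift $K_+$ with $x-x'\in\Omega$ as in Lemma \ref{lift}, and make it complete while still holding $\Omega$. This is enough, for we then spend $\Omega$ to impose $x=x'$, and Proposition \ref{complete} gives $G=P$.

\medskip\noindent
\emph{Case I: $k\geq4$ is even.}
Consider the copy of $TL_3$ on strands $2,3,4$ of $X^{k+1}_-$. Let $t_1=e_2$, and let $t_2$ be its Jones--Wenzl idempotent. These generate $TL_3$ as an ideal, and $X^{k+1}_-\cong t_1\oplus t_1\oplus t_2$ with $t_1\cong X^{k-1}_-$. Put $N_\pm=\Hom(X^k_\pm,f_{3,\pm}X^{k-3})$. Bending strings, and using $f_{3,+}^\vee=f_{3,-}$, we get
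\begin{gather*}
\End(t_1)\cong G_{k-1},\qquad \Hom(t_1,t_2)\cong N_+,\qquad \Hom(t_2,t_1)\cong N_-,\\
G_k\cong G_{k-1}^{\oplus2}\oplus N_+ .
\end{gather*}
Therefore
\[
G_{k+1}\cong\End(t_1)\oplus\End(t_2)\oplus G_{k-1}\oplus(\Delta_+\oplus\Omega)\oplus N_+\oplus N_-^{\oplus2}.
\]
By \eqref{delta} and Lemma \ref{lift}, we obtain $K_+$ by spending $\Delta_+\oplus N_+$, and $K_-$ by spending $N_-^{\oplus2}$. Spend $G_{k-1}$ to split $X^{k-1}_-$.

As $k+1$ is odd, the half turn is an anti-isomorphism $P_{k+1,+}\to P_{k+1,-}$ taking $E_k$ to $E_1$. So $E_1$ generates $P_{k+1,-}$ as an ideal. This means that in $P$ every simple summand of $X^{k+1}_-$ occurs in $X^{k-1}_-$. Thus $X^{k+1}_-$ has a model $\cX$ whose distinct summands $Z$ are pieces of $X^{k-1}_-$. The slot $\bigoplus_Z\End(Z)$ is a summand of $G_{k-1}$, and hence of $\Omega$.

Choose a $B$-linear $\phi$ and an $A$-linear $\psi$ as in Proposition \ref{glue}. Both are linear over our copy of $TL_3$, which lies in $A\cap B$ because $k\geq4$. For $i=1,2$ they restrict to maps between $t_i$ and its model $t_i\cX$. By Lemma \ref{pivot}(2) we make these restrictions mutually inverse, spending $\End(t_i)$. Now $\phi\psi-1$ and $\psi\phi-1$ commute with $TL_3$ and are annihilated by $t_1$ and $t_2$, so they vanish. By Proposition \ref{glue}, $K_+$ is complete.

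\medskip\noindent
\emph{Case II: $k$ is odd.}
We hold two copies of $G_{k+1,-}$. Decompose the first as
\[
\End(f_2X^{k-1})\oplus\Hom(X^{k-1},f_2X^{k-1})\oplus\Hom(X^{k+1},X^{k-1}).
\]
The last term is isomorphic to $G_k\cong\Delta_+\oplus\Omega$. By \eqref{delta} the middle term has the summand $\Delta_-$, which the half turn identifies with $\Delta_+$. Lemma \ref{lift} gives $K_+$, and $K_-=K_+^\vee$ is then a lift of $P_{k,-}$.

Since $k$ is odd, $1-e_1$ generates $TL_k$ as an ideal. So we can choose matrix units $u^w_{ab}$ for the simple summands $w$ of $B=K_-\otimes1$ with $u^w_{11}\leq1-e_1$. Spend $\End(f_2X^{k-1})$ to split all the $u^w_{11}$, with pieces $q_{w,c}$. Among these choose a representative for each isomorphism class of images. Let $Z_{w,c}$ be the representative of $q_{w,c}$. Choose $\phi_{w,c}:Z_{w,c}\to q_{w,c}$ with invertible image, taking the identity when $q_{w,c}$ is a representative. For $i=(w,a,c)$ put
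\[
q_i=u^w_{a1}q_{w,c}u^w_{1a},\qquad Z_i=Z_{w,c},\qquad \phi_i=u^w_{a1}\phi_{w,c}.
\]
The $q_i$ are orthogonal idempotents with sum $1$. The sum $\cX=\bigoplus_iZ_i$, with $\theta=\pi(\phi)$, is a model of $X^{k+1}_-$, and $\phi$ is $B$-linear. Let $\psi$ be an $A$-linear preimage of $\theta^{-1}$.

The second copy of $G_{k+1,-}$ is the direct sum of the rows $q_iG_{k+1,-}$. For each $q_i$ that is not a representative, spend its row to impose $\phi_i\psi_i=q_i$. Then $\psi_i\phi_i\in\End(Z_i)$ is an idempotent. As we still hold the row of $Z_i$, we can kill $1-\psi_i\phi_i$. Finally spend the row of each representative $q_i$ to impose $\psi_i=q_i$.

Now $\phi_i\psi_i=q_i$ and $\psi_i\phi_i=1$ for all $i$, while $\psi_i\phi_j=\psi_iq_iq_j\phi_j=0$ for $i\neq j$. So $\phi$ and $\psi$ are mutually inverse, and $K_+$ is complete.

\medskip\noindent
\emph{Case III: $k=2$.}
Write $e=e_1$ and $f=f_2$. Reading the legs clockwise from the top left, regard $G_3$ as $\Hom(X^0,X^2X^2X^2)$. It is a module over $G_2^{\otimes3}$, and $\rho$ permutes the three factors cyclically. We have
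\[
\rho E_2=E_2,\qquad (a\otimes1\otimes b)\cdot y=ayb^\vee,\qquad (1\otimes E_1\otimes1)\cdot E_2=1_3 .
\]
Abbreviate $e\otimes f\otimes f$ to $[eff]$, and so on. The eight such idempotents decompose $G_3$. Apart from $[fff]\cdot G_3$ and $[eff]\cdot G_3$, the summands add up to
\[
\End(X^0)\oplus\Hom(X^0,f)^{\oplus3}\oplus\Hom(X^0,ff)^{\oplus2}\cong G_2\oplus fG_2\cong\Delta_+\oplus\Omega\oplus fG_2 .
\]
Construct $K=K_+$ as in the proof of Lemma \ref{lift}. We spend $\Delta_+$ to split $f$, and then the rows $qG_2$ of $fG_2$ for the pieces $q$ that are not representatives. The representatives are $e$ and certain pieces $V$ of $f$. We still hold
\[
[fff]\cdot G_3\ \oplus\ [eff]\cdot G_3\ \oplus\ \Omega\ \oplus\ \bigoplus_{V}VG_2 .
\]

Identify $\Lambda=K^{\otimes3}$ with $P_2^{\otimes3}$, and let $N\subseteq\Lambda$ be the annihilator of $E_2\in P_3$. It is a module over the semisimple algebra $\Lambda\rtimes{\mathbb Z}_3$, and $\Lambda/N\cong P_3$ because $P_3=P_2E_2P_2$. The submodule $N_0=\Lambda([eef]+[efe]+[fee])$ already annihilates $E_2$ in $G_3$. The left ideal $\Lambda[eee]$ is minimal and $[eee]\cdot E_2\neq0$ in $P$, so it meets $N$ trivially. Put
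\[
t=[fff]+[eff]+[fef]+[ffe].
\]
It follows that right multiplication by $t$ embeds $N/N_0$ in $\Lambda t$. By semisimplicity, a complement of $N_0$ in $N$ is a quotient of $\Lambda t$. The image $\eta$ of $t$ in this complement is ${\mathbb Z}_3$-invariant and satisfies $t\eta=\eta$ and $N=N_0+\Lambda\eta$.

Spend our first two slots to impose $[fff]\eta\cdot E_2=0$ and $[eff]\eta\cdot E_2=0$. Rotating the second relation gives $\eta\cdot E_2=t\eta\cdot E_2=0$. Consequently $\pi$ maps $S=\Lambda\cdot E_2\subseteq G_3$ isomorphically onto $P_3$. The space $S$ is $\rho$-invariant and contains $1_3$. It therefore contains both $K$ and $K^\vee=\rho K$, and as these have the same image they are equal. Hence $KE_2K\subseteq S$, and comparing images gives equality. It remains to arrange that $ER(K)\subseteq K$.

If $y\in K$ and $\pi(y)\in P_1$, then $yE_2-E_2y\in S\cap\ker\pi=0$. So $\delta yE_2=E_2yE_2=ER(y)E_2$, and $y\in G_1$. Thus $K_1=K\cap G_1$ is a lift of $P_1$. Let $U$ range over minimal idempotents of $K_1$, one from each simple summand. By the depth assumption, $X^3$ has a model $(\cX,\theta)$ with $\cX$ a sum of copies of the $U$.

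Since $P_3E_2=P_2E_2$, every morphism $X\to X^3$ of $P$ is uniquely of the form $(a\otimes1)(1\otimes\cup)$ with $a\in P_2$. So $\theta$ and $\theta^{-1}$ have unique preimages with components
\[
\phi_i=(a_i\otimes1)(1\otimes\cup),\qquad \psi_i=(1\otimes\cap)(b_i\otimes1),\qquad a_i,b_i\in K .
\]
By uniqueness they are $K$-linear. Also $\phi\psi=\sum_ia_iE_2b_i$ lies in $S$, so it equals $1$. Hence $\psi\phi=(ER(b_ia_j))_{i,j}$ is a $K$-linear idempotent on $\cX$.

On $e\cX$ the entries of $\psi\phi$ lie in $ER(KeK)=ER(K_1eK_1)\subseteq K_1$. They are thus determined by their images, and $\psi\phi=1$ on $e\cX$. For every other representative $V$ we hold $VG_2\cong\Hom(X,VX)$, which has the summand $\bigoplus_U\Hom(U,VX)$. We also hold $\bigoplus_U\End(U)$, as a summand of $\Omega$. By Lemma \ref{pivot}(1) we can make the idempotent $\psi\phi$ invertible on $V\cX$, and hence equal to $1$ there. By $K$-linearity, $\psi\phi=1$.

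In particular $ER(b_ia_j)\in K_1$ for all $i,j$. Since $K=\sum_iK_1b_i=\sum_ja_jK_1$ and $ER$ is a $K_1$-bimodule map, $ER(K)\subseteq K_1$. So $K$ is complete.
\end{proof}

\begin{remark}
In Case I the parity of $k$ served only to show that the dual of $P$ has depth at most $k$. So one relation of colour $k+1$ also suffices for odd $k\geq5$ whenever the dual has depth at most $k$.
\end{remark}

\section{On single generation}

\begin{theorem}\label{generic}
Let $P$ be any subfactor planar algebra of modulus $\delta>1$, and let $k\geq2$. The planar subalgebra generated by a generic $x\in P_k$ contains $P_{k-1}$. If $P$ has depth at most $k$, it is the whole of $P$.
\end{theorem}

The proof rests on the fact that a box and its rotation cannot both have small support. The next lemma is a planar version of an argument of Lin, Kim and Hsieh \cite{LKH} for the weak monotonicity of quantum entropy.

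\begin{lemma}\label{support}
Let $q\in P_{k,+}$ and $r\in P_{k,-}$ be projections. If some non-zero $s\in P_k$ satisfies $qs=s$ and $(Fs)r=Fs$, then $\|ER(q)\|\,\|ER(r)\|\geq1$.
\end{lemma}

\begin{proof}
Number the legs of $s$ clockwise from the top left and bend them all upwards. The resulting vector is fixed by $q$ acting on legs $1,\dots,k$ and by $r^\vee$ acting on legs $k,\dots,2k-1$. So $(q\otimes1_{k-1})(1_{k-1}\otimes r^\vee)$ has norm $1$. By isotopy this operator equals $(1_k\otimes R)(L\otimes1_k)$, where $L$ is $q$ with its bottom right leg bent up and $R$ is $r^\vee$ with its top left leg bent down. Since $L^*L=ER(q)$ and $RR^*=ER(r)^\vee$, the inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
By a \emph{planar polynomial} we mean a map $h:P_k\to P_k$ obtained from a linear combination of $k$-tangles by labelling all internal boxes with the variable. The space of $k$-boxes generated by $x$ is the algebra $Q(x)$ of all the values $h(x)$. Write $P_k=\bigoplus_vM_v$, with $M_v$ a matrix algebra of size $d_v$ and unit $1_v$. Call $v$ \emph{bad} if $d_v\geq2$ and $h(x)_v$ commutes with $x_v$ for all $h$ and all $x$.

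\smallskip\noindent
\emph{Step 1. For generic $x$,}
\begin{equation}\label{Q}
Q(x)=\bigoplus_{v\text{ not bad}}M_v\ \oplus\ \bigoplus_{v\text{ bad}}\C[x_v].
\end{equation}
If $x$ is regular, then $Q(x)$ contains all the $1_v$, and its bad components are as stated. Suppose that $h(x)_v$ does not always commute with $x_v$. Write $x_v=g\lambda g^{-1}$ with $g$ invertible and $\lambda$ diagonal. The entries of $g^{-1}h(x)_vg$ are regular functions on the irreducible variety parametrising $g$, $\lambda$ and the other components of $x$. Some off-diagonal entry is not identically zero, and by permuting the eigenvectors we see that none is. So for some regular $x$ they are all non-zero, and then $x_v$ and $h(x)_v$ generate $M_v$. As this is an open condition, \eqref{Q} follows.

Let $\fs$ be the direct sum of the traceless parts of the bad summands. For the inner product $\Tr(a^*b)$, equation \eqref{Q} gives $Q(x)^\perp\subseteq\fs$. These subspaces span $\fs$ as $x$ runs over any non-empty Zariski open set on which \eqref{Q} holds, since an element of $\fs$ orthogonal to all of them is central.

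The same applies to the dual planar algebra, giving $\fs_-\subseteq P_{k,-}$. The map $F$ is unitary and $FQ(x)=Q(Fx)$. Hence $F\fs=\fs_-$.

\smallskip\noindent
\emph{Step 2. The shape of a bad summand.}
Let $v$ be bad. Taking $h$ constant shows that each $(e_i)_v$ is $0$ or $1_v$. It must be $0$. For $k\geq3$ this follows from $e_ie_{i\pm1}e_i=\delta^{-2}e_i$, and for $k=2$ from the minimality of $e_1$. Thus $\fs E_{k-1}=0$.

The self-adjoint operator $a\mapsto ER(a)\otimes1$ preserves every $Q(x)$, so it preserves $\fs$. For $s\in\fs$ we get $(ER(s)\otimes1)E_{k-1}=0$, and so $ER(s)=0$. Hence $P_{k-1}\subseteq\fs^\perp\subseteq Q(x)$ for generic $x$. This is the first assertion of the theorem.

It also follows that $P_{k-1}$ acts by scalars on $M_v$. So there is a one-dimensional summand $\C p$ of $P_{k-1}$, with $p$ a projection, such that $1_v\leq p\otimes1$. For a minimal projection $q\in M_v$ we then have $ER(q)=\mu_vp$, where $\mu_v=\Tr(q)/\Tr(p)$. Since $1_vE_{k-1}=0\neq(p\otimes1)E_{k-1}$, we have $\Tr(1_v)<\delta\Tr(p)$, that is,
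\begin{equation}\label{mu1}
\mu_v<\delta/d_v .
\end{equation}
This holds for the bad summands of $P_{k,-}$ as well.

From now on let $P$ have depth at most $k$, and let $v$ be a bad summand of $P_{k,+}$. Every simple summand $u$ of $qX$ occurs in $X^{k-1}$. As $\Hom(u,qX)\cong\Hom(uX,q)$, the object $qX$ is a sum of $d_v$ copies of $p$. Taking traces gives
\begin{equation}\label{mu2}
\mu_v=d_v/\delta .
\end{equation}

\smallskip\noindent
\emph{Step 3. There are no bad summands.}
Suppose that $\fs\neq0$. By \eqref{Q}, $Q(x)\cap\fs$ is the centraliser in $\fs$ of the orthogonal projection of $x$ on $\fs$. So for generic $s\in\fs$, the map $F$ takes the centraliser of $s$ in $\fs$ onto that of $Fs$ in $\fs_-$. The variety of pairs of commuting complex matrices of a given size is irreducible \cite{MT}, and hence so are the varieties of commuting pairs in $\fs$ and in $\fs_-$. It follows that $F:\fs\to\fs_-$ and its inverse preserve all commuting pairs. Therefore
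\[
\dim[s,\fs]=\dim[Fs,\fs_-]\qquad\text{for all }s\in\fs .
\]

The centraliser of a non-scalar $d\times d$ matrix has codimension at least $2d-2$, with equality exactly for the sum of a scalar and a matrix of rank one. So the least size $d$ of a bad summand is the same for $P_{k,+}$ and $P_{k,-}$. Take a nilpotent $s$ of rank one in a bad summand $M_v$ of size $d$. Then $Fs=y-(\tau/d)1_w$, where $y$ has rank one in a bad summand $M_w$ of $P_{k,-}$ of size $d$, and $\tau$ is its matrix trace.

Since $\rho$ is a planar polynomial, $\rho(s)_v$ commutes with the nilpotent $s$. Thus
\[
\Tr((Fs)^2)=\Tr(s\,\rho(s))=0 .
\]
The matrix trace of $(Fs)^2$ is $\tau^2(1-1/d)$, so $\tau=0$ and $Fs$ has rank one. Apply Lemma \ref{support} to the left support of $s$ and the right support of $Fs$. With \eqref{mu1} and \eqref{mu2} it gives
\[
1\leq\mu_v\mu_w<\frac d\delta\cdot\frac\delta d=1,
\]
a contradiction. So $Q(x)=P_k$ for generic $x$, and $P_k$ generates $P$.
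\end{proof}

Following \cite{LS}, the planar depth of $P$ is the least $m$ such that $P_m$ generates $P$. The first assertion of Theorem \ref{generic} answers the question of \cite{KT2} to within one for each individual planar algebra, even in infinite depth.

\begin{corollary}
If a subfactor planar algebra has finite planar depth $m\geq1$, then the least colour of a single generator is $m$ or $m+1$. \qed
\end{corollary}

\section{On sharpness}

Here presentations are meant as in \cite{KT1}: $P$ is the quotient of the universal planar algebra $P(L)$ on a label set $L$ by the planar ideal generated by a set $R$. No modulus is built into $P(L)$, so Theorem \ref{main} gives presentations with three relations.

\begin{proposition}
\begin{enumerate}
\item Every presentation of a finite depth subfactor planar algebra has at least three relations.
\item For each $k\geq2$ there is a subfactor planar algebra of depth $k$ that is not generated by its boxes of colour less than $k$.
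\item For each $k\geq2$ there is a subfactor planar algebra of depth $k$ all of whose presentations have a relation of colour at least $k+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The labelled tangles other than the empty $0_+$-tangle span a planar ideal of $P(L)$. It contains every element of colour other than $0_+$, but not the modulus relation of colour $0_+$. So $R$ has an element of colour $0_+$, and likewise one of colour $0_-$.

Suppose that $R$ has no element of positive colour, and let $k$ be the depth. Define a linear functional on $P(L)_{k+1}$ as follows. On a labelled tangle that consists of $k+1$ vertical strings and closed diagrams in the regions they cut out, take the product of the values in $P$ of those diagrams. On any other labelled tangle take $0$. This functional vanishes on the ideal generated by $R$ and on $P(L)_kE_kP(L)_k$, but not on $1_{k+1}$. This contradicts $1_{k+1}\in P_kE_kP_k$.

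(2) Let the circle group act on $\C^2$ by the matrices $\operatorname{diag}(1,z)$, and hence on the tensor planar algebra of $\C^2$ (see \cite{J}). Let $P$ consist of the fixed points of the subgroup of order $k$. Its principal graph is a cycle of length $2k$, so its depth is $k$. The weights of the circle on $n$-boxes are the integers from $-n$ to $n$. So the circle fixes $P_n$ pointwise for $n<k$, and with it the planar subalgebra that these spaces generate, but it does not fix $P_k$ pointwise.

(3) Let $P$ have principal graph $A_{k+1}$. It has depth $k$ and is a quotient of the Temperley--Lieb planar algebra $TL$ of modulus $2\cos(\pi/(k+2))$. The map $TL_n\to P_n$ is injective for $n\leq k$ but not for $n=k+1$. Given a presentation of $P$, choose preimages of the generators in $TL$. They satisfy all the relations of colour at most $k$. If there were no other relations we would obtain a planar algebra morphism $P\to TL$, which is necessarily onto. This is impossible, since $\dim P_{k+1}<\dim TL_{k+1}$.
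\end{proof}

\end{document}
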